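\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\fC}{\mathfrak C}
\def\Aut{{\rm Aut}}\def\Cay{{\rm Cay}}\def\DY{{\rm DY}}
\def\PSL{{\rm PSL}}\def\SL{{\rm SL}}\def\GL{{\rm GL}}
\def\ov{\overline}

\begin{document}

\title{Automorphisms and isomorphisms of abelian Paley type group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorem of Carlitz and Kantor on Paley graphs and Paley designs to every Paley type partial difference set and every skew Hadamard difference set in every finite abelian group. Unless the group has order $3$, $7$ or $11$, all automorphisms of the associated graph or design are affine. Hence two such graphs or designs are isomorphic only if the underlying sets are equivalent. As applications, we show that the Ding-Yuan designs in $\bF_{3^m}$ are not Paley designs for any odd $m\geqslant5$, and we classify the Feng-Xiang designs up to isomorphism.
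\end{abstract}

\keywords{automorphism group; Cayley isomorphism; Paley type group scheme; Paley type partial difference set; skew Hadamard difference set}

\maketitle

\section{Introduction}
Let $G$ be an additively written abelian group of odd order $v>1$. Following Chen and Feng~\cite{CF}, we call a subset $\bD$ of $G$ a Paley type group scheme if
\[(1+2\bD^{(-1)})(1+2\bD)=v+(v-1)G\]
in $\bZ[G]$. There are two kinds, and each has a configuration $\fC(\bD)$. If $v\equiv1\pmod4$, then $\bD=-\bD$ is a Paley type partial difference set and $\fC(\bD)$ is the strongly regular graph $\Cay(G,\bD)$. If $v\equiv3\pmod4$, then $\bD$ is a skew Hadamard difference set, so that $\{0\}$, $\bD$ and $-\bD$ partition $G$, and $\fC(\bD)$ is the Hadamard design whose blocks are the translates of $\bD$. We speak of the graph case and the design case. Two schemes are equivalent if a group isomorphism carries one onto the other. The automorphisms of $G$ which fix $\bD$ form the strong multiplier group $\cM_0(\bD)$. We identify $G$ with its group of translations, so that $G\rtimes\cM_0(\bD)\leqslant\Aut(\fC(\bD))$.

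The classical example is the Paley group scheme $S_{\bF_q}$ of non-zero squares in $\bF_q$. Its configuration has, with three exceptions, only the visible automorphisms.

\begin{thm}[Carlitz~\cite{Car}, Kantor~\cite{K}]\label{CK}
If $q\notin\{3,7,11\}$, then $\Aut(\fC(S_{\bF_q}))$ consists of the maps $x\mapsto ax^\sigma+b$ with $a\in S_{\bF_q}$, $b\in\bF_q$ and $\sigma$ a field automorphism.
\end{thm}

Many other schemes are now known. They come from permutation polynomials \cite{DY,DWX,DPW}, semifields~\cite{WQWX}, unipotent groups~\cite{Mu}, cyclotomy \cite{Pei,FX,CF} and difference sets with Singer parameters~\cite{CF}, and some lie in groups that are not $p$-groups~\cite{Pol}. Telling their configurations apart has been much harder than constructing them, and has mostly been done by computer in small fields. The theoretical results concern particular families. Muzychuk~\cite{Mu} solved the isomorphism problem for his designs in $\bF_q^3$ by computing Sylow subgroups of their automorphism groups. Momihara~\cite{Mo} used triple intersection numbers to show that infinitely many Feng-Xiang difference sets are inequivalent to Paley's. Xiong and Yip~\cite{XY} recently extended Carlitz's theorem to certain unions of cyclotomic classes.

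Equivalent schemes have isomorphic configurations. The converse fails for Cayley graphs of abelian groups in general, but it holds throughout the computer classification in \cite[Tables 1 and 2]{CF}. We show that it holds for all abelian Paley type group schemes, because Theorem~\ref{CK} does. No assumption is made on the structure of $G$ or on the way $\bD$ was constructed. Our main results are Theorems~\ref{main1} and~\ref{main2}; Theorems~\ref{main3} and~\ref{main4} apply them.

\begin{thm}\label{main1}
Let $\bD$ be a Paley type group scheme in an abelian group $G$ with $|G|\notin\{3,7,11\}$. Then
\[\Aut(\fC(\bD))=G\rtimes\cM_0(\bD),\]
and $G$ is the only abelian regular subgroup of $\Aut(\fC(\bD))$.
\end{thm}

In the design case, let $H(\bD)$ be the Hadamard matrix obtained by bordering the $\pm1$ incidence matrix of $\fC(\bD)$ with ones.

\begin{thm}\label{main2}
Let $\bD_1$ and $\bD_2$ be Paley type group schemes in abelian groups $G_1$ and $G_2$. Then $\fC(\bD_1)\cong\fC(\bD_2)$ if and only if $\bD_1$ and $\bD_2$ are equivalent. In the design case, this happens if and only if $H(\bD_1)$ and $H(\bD_2)$ are equivalent Hadamard matrices.
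\end{thm}

For odd $m$ and $u\in\bF_{3^m}^*$, Ding and Yuan~\cite{DY} found the skew Hadamard difference sets
\[\DY(u)=\{x^{10}-ux^6-u^2x^2~|~x\in\bF_{3^m}^*\}.\]
Their inequivalence to $S_{\bF_{3^m}}$ was checked by computer for $m=5,7$ in \cite{DY,DWX}. For larger $m$ prime to $3$ it is part of \cite[Conjecture 1]{DPW}.

\begin{thm}\label{main3}
For every odd $m\geqslant5$ and every $u\in\bF_{3^m}^*$, the design $\fC(\DY(u))$ is not isomorphic to the Paley design.
\end{thm}

Let $p$ be an odd prime, $\omega$ be a primitive element of $\bF_{p^m}$ and $n$ be an odd divisor of $p^m-1$. For $X\subseteq\bZ_n$ put
\[\bD(X)=\{\omega^i~|~i\text{ even},\ i\bmod n\in X\}\cup\{\omega^i~|~i\text{ odd},\ i\bmod n\notin X\}.\]
By \cite[Theorem 1.3]{CF}, all $2^n$ of these sets are Paley type group schemes when $p^m=q^l$ with $l$ odd, $n$ divides $(q^l-1)/(q-1)$, and $2$ is a power of $p$ modulo $n$. This includes the difference sets of Feng and Xiang \cite[Theorem 3.2]{FX}. A prime $r$ is a primitive divisor of $p^m-1$ if $p$ has order $m$ modulo $r$.

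\begin{thm}\label{main4}
Suppose that a primitive prime divisor of $p^m-1$ divides $(p^m-1)/(2n)$, and that $\bD(X)$ and $\bD(X')$ are Paley type group schemes. Then $\fC(\bD(X))\cong\fC(\bD(X'))$ if and only if $X'$ or its complement equals $p^iX+c$ for some $i$ and $c$. The divisibility hypothesis holds for all Feng-Xiang difference sets.
\end{thm}

Section~\ref{prelim} collects the facts we need on character sums and permutation groups. Section~\ref{regular} contains the central step: two distinct abelian regular subgroups, one of them $G$, cannot normalize each other. We prove the four theorems in Section~\ref{proof}, and compare them with the known computations in Section~\ref{con}. The classification of finite simple groups enters only through Theorem~\ref{li}.

\section{Preliminaries on character sums and permutation groups}\label{prelim}
Fix a Paley type group scheme $\bD$ in an abelian group $G$ of order $v>3$. Let $\Gamma=\Aut(\fC(\bD))$, viewed as a permutation group on $G$, and let $\Gamma_0$ be the stabilizer of $0$. Define $f$ on $G$ by $f(0)=0$, $f=1$ on $\bD$, and $f=-1$ elsewhere. Then $\sum_xf(x)=0$ and
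\begin{equation}\label{auto}
\sum_{x\in G}f(x)f(x+y)=-1\qquad\text{for all }y\ne0.
\end{equation}
Let $\varepsilon=(-1)^{(v-1)/2}$. Since $f(-x)=\varepsilon f(x)$, for $\chi\in\widehat G$ we can write
\[\sum_{x\in G}f(x)\chi(x)=f^*(\chi)\sqrt{\varepsilon v},\]
where $f^*(1)=0$ and $f^*(\chi)=\pm1$ for $\chi\ne1$. By a scalar we mean a map $x\mapsto tx$ with $t$ an integer prime to $v$. The first lemma is well known (see \cite{CM,Ma}).

\begin{lem}\label{scalar}
If $v$ is a square, then all scalars lie in $\cM_0(\bD)$. Otherwise $G$ is a $p$-group, and the squares of all scalars lie in $\cM_0(\bD)$.
\end{lem}
\begin{proof}
By Fourier inversion, $t$ fixes $\bD$ if the Galois automorphism $\zeta_v\mapsto\zeta_v^t$ fixes $\sqrt{\varepsilon v}$. Moreover $\sqrt{\varepsilon v}\in\bQ(\zeta_p)$ for each prime $p$ dividing $v$, so it is rational if there are two such primes.
\end{proof}

\begin{lem}\label{norm}
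A skew Hadamard difference set in an abelian group of order $v>3$ is not a translate of a different one. Consequently $N_\Gamma(G)=G\rtimes\cM_0(\bD)$, and this group has odd order in the design case.
\end{lem}
\begin{proof}
If $\bD$ and $\bD+b$ are both skew, then each $\chi(b)$ is either $1$ or $(-1\pm\sqrt{-v})/(-1\mp\sqrt{-v})$. The latter number has trace $-2+4/(v+1)$, which is not an integer. Hence $b=0$.

An element of $N_\Gamma(G)$ fixing $0$ is an automorphism of $G$. It fixes $\bD$ in the graph case, and by the first assertion also in the design case. An automorphism of order $2$ negates some non-zero element, so it cannot fix a skew set.
\end{proof}

\begin{lem}\label{wreath}
Let $W\leqslant G$ and $0\ne y\in W$. If $f(x+y)=f(x)$ for all $x\notin W$, then $W=G$.
\end{lem}
\begin{proof}
By (\ref{auto}), $-1\geqslant v-2|W|$.
\end{proof}

The next lemma limits the translation symmetry of $f^*$. It combines parity with Parseval's identity, in the spirit of the exponent bound of Chen, Xiang and Sehgal~\cite{CXS}.

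\begin{lem}\label{parity}
Let $1\ne U\leqslant\widehat G$. For each coset $c$ of $U$, let $U_c$ be a subgroup of $U$ such that the restriction of $f^*$ to $c$ is constant on cosets of $U_c$. Then $\sum_c|U_c|^2<v$.
\end{lem}
\begin{proof}
Let $s_c=\sum_{\chi\in c}f^*(\chi)$. By orthogonality of characters,
\[\sum_cs_c^2=\sum_{\mu\in U}\sum_{\chi\in\widehat G}f^*(\chi\mu)f^*(\chi)=\sum_{\mu\in U}\sum_{x\in G}f(x)^2\mu(x)=v-|U|.\]
If $c\ne U$, then $s_c$ is odd and divisible by $|U_c|$, so $|U_c|^2\leqslant s_c^2$. If $c=U$, then $U_c=1$ because $f^*$ vanishes only at $1$. Hence $\sum_c|U_c|^2\leqslant v-|U|+1<v$.
\end{proof}

We use standard facts on coprime action and on components, that is, quasisimple subnormal subgroups (see \cite{Go,KS}). A component centralizes every normal subgroup which does not contain it. If a finite group has no components, then its Fitting subgroup $F$ contains its own centralizer, and an element centralizing every chief factor inside $F$ lies in $F$. We also use that every partition of $G$ invariant under translations consists of the cosets of a subgroup. Finally, we need the odd degree case of a theorem of Li.

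\begin{thm}[{\cite[Theorem 1.1]{Li}}]\label{li}
Let $L$ be a primitive permutation group of odd degree which is not of affine type and contains an abelian regular subgroup $A$. Then the socle of $L$ is $T^k$ in product action on $n^k$ points, and $A=A_1\times\cdots\times A_k$, where $A_i$ acts regularly on the $i$-th coordinate and trivially on the others. The simple group $T$ is doubly transitive of degree $n$, and $(T,n)$ is one of
\[({\rm Alt}_n,n),\quad\Big(\PSL(d,q),\frac{q^d-1}{q-1}\Big),\quad(\PSL(2,11),11),\quad(M_{11},11),\quad(M_{23},23).\]
\end{thm}

In this list $T$ determines the odd number $n$. The action is unique up to isomorphism of $T$-sets, except that $\PSL(2,11)$ and $\PSL(d,q)$ with $d\geqslant3$ have two actions. These are the actions on the points and on the blocks of a symmetric design.

\section{Abelian regular subgroups of the automorphism group}\label{regular}
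Abelian regular subgroups of an affine group correspond to commutative ring structures, as was shown by Caranti, Dalla Volta and Sala~\cite{CDS}. The following proposition excludes the rings that concern us.

\begin{prop}\label{key}
Let $\beta:G\times G\to G$ be a symmetric biadditive map such that
\[\beta(\beta(x,y),z)=0\quad\text{and}\quad f(y+\beta(x,y))=f(y)\]
for all $x,y,z\in G$. Then $\beta=0$.
\end{prop}
\begin{proof}
For $\chi\in\widehat G$ define a homomorphism $B_\chi:G\to\widehat G$ by $B_\chi(x)(y)=\chi(\beta(x,y))$. Let $I_\chi$ be its image and $R_\chi$ its kernel. Then $B_{\chi\psi}(x)=B_\chi(x)B_\psi(x)$. Since $\beta$ is symmetric, $I_\chi$ is the annihilator of $R_\chi$.

The map $y\mapsto y+\beta(x,y)$ is an automorphism of $G$, with inverse $y\mapsto y-\beta(x,y)$, and it preserves $f$. Composing $\chi$ with it gives $\chi B_\chi(x)$. Hence $f^*$ is constant on $\chi I_\chi$.

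Suppose that $\beta\ne0$, and choose $\psi$ with $U=I_\psi\ne1$. The characters in $U$ are trivial on the values of $\beta$, so $I_\chi$ depends only on the coset $\chi U$. Lemma~\ref{parity} therefore applies with $U_{\chi U}=U\cap I_\chi$, and gives
\begin{equation}\label{upper}
\frac1v\sum_{\chi\in\widehat G}|U\cap I_\chi|^2<|U|.
\end{equation}

On the other hand, $B_\psi$ maps $R_{\chi\psi}$ into $U\cap I_\chi$, with kernel $R_\chi\cap R_\psi$. This kernel is the annihilator of $UI_\chi$, so it has order $v|U\cap I_\chi|/(|U||I_\chi|)$. As $|R_{\chi\psi}|=v/|I_{\chi\psi}|$, we obtain
\[|U\cap I_\chi|^2\geqslant|U|\,\frac{|I_\chi|}{|I_{\chi\psi}|}.\]
The product of the fractions on the right over all $\chi$ is $1$. So the geometric mean of the numbers $|U\cap I_\chi|^2$ is at least $|U|$, which contradicts (\ref{upper}).
\end{proof}

\begin{cor}\label{sub}
{\rm(i)} If $G'$ is an abelian regular subgroup of $\Gamma$, and $G$ and $G'$ normalize each other, then $G'=G$.

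{\rm(ii)} If $G$ is subnormal in a subgroup $H$ of $\Gamma$, then $G$ is normal in $H$. In particular, this holds for every nilpotent $H$ containing $G$.
\end{cor}
\begin{proof}
(i) By Lemma~\ref{norm}, the element of $G'$ sending $0$ to $x$ is $g_x:y\mapsto x+\sigma_x(y)$ for some $\sigma_x\in\cM_0(\bD)$. Put $\beta(x,y)=\sigma_x(y)-y$. From $g_xg_y(0)=g_yg_x(0)$ we see that $\beta$ is symmetric, and so it is biadditive. The translation by $\beta(x,y)$ is a commutator of $g_x$ and the translation by $y$, so it lies in $G'$. Hence $\sigma_{\beta(x,y)}=1$. Proposition~\ref{key} now gives $\beta=0$.

(ii) If $G\trianglelefteq H_1\trianglelefteq H_2$, then every conjugate of $G$ in $H_2$ is normal in $H_1$, and so equals $G$ by (i). Induction along a subnormal series finishes the proof.
\end{proof}

\begin{lem}\label{coprime}
Let $p$ be a prime. Every $p$-subgroup $P$ of $\Gamma$ which is normalized by $G$ normalizes $G$. If $p\nmid v$, then $P=1$.
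\end{lem}
\begin{proof}
Write $G=G_p\times E$, where $G_p$ is the Sylow $p$-subgroup. The orbits of $P$ are the cosets of a subgroup of $G_p$, which proves the last assertion. If $E$ centralizes $P$, then $PG$ is nilpotent and Corollary~\ref{sub} applies. Suppose it does not. Then $G_p$ and $E$ are non-trivial, so we are in the graph case by Lemma~\ref{scalar}.

Choose a minimal $G$-invariant subgroup $N\leqslant P$ with $[N,E]\ne1$. By coprime action $N=[N,E]$. The subgroup $[N,G_p]$ is $G$-invariant and proper in $N$, so $E$ centralizes it. The three subgroups lemma then gives $[N,G_p]=1$. Hence each $h\in N$ acts on the coset $z+G_p$, for $z\in E$, as the translation by some $\lambda_z(h)\in G_p$. In particular $N$ is abelian. By minimality and coprime action, $N$ is an irreducible $\bF_p[E]$-module. Let $E_0<E$ be its kernel.

We have $\lambda_z(h)=\lambda_0(h^z)$, so $Y=\lambda_0(N)\ne0$. If $z\notin E_0$, then $h\mapsto h^zh^{-1}$ is a bijection of $N$ by Schur's lemma, so $\lambda_z-\lambda_0$ also has image $Y$. Applying $h$ to the pair of vertices $0$ and $z+x$ gives
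\[f(z+x+\lambda_z(h)-\lambda_0(h))=f(z+x)\qquad\text{for all }x\in G_p.\]
Thus $f$ is invariant under $Y$ outside $G_p\times E_0$, contrary to Lemma~\ref{wreath}.
\end{proof}

\begin{prop}\label{comp}
If $v\notin\{7,11\}$, then $\Gamma$ has no components.
\end{prop}
\begin{proof}
Let $K$ be a component. By Lemma~\ref{coprime} we have $O_2(\Gamma)=1$, so the center of $K$ has odd order.

{\it Step 1: every non-trivial orbit of $K$ is one of the doubly transitive actions in Theorem~\ref{li}.} After conjugating by a translation, we may assume that the orbit contains $0$. Take a maximal chain of subgroups $G=Y_0>Y_1>\cdots>0$ whose coset partitions are $\Gamma$-invariant. Let $Y_i$ be the last term stabilized by $K$, and put $Z=Y_{i+1}$. The stabilizer of $Y_i$ in $\Gamma$ induces on $Y_i/Z$ a primitive group with an abelian regular subgroup. The component $K$ is not in the kernel of this action. So it centralizes the kernel, and in particular it centralizes $Z$.

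A primitive group of affine type has no components. Hence the image of $K$ is a simple factor $T$ of the socle in Theorem~\ref{li}, and the $T$-orbit of the point $Z$ is a subgroup $Y/Z$ of order $n$. Any scalar in $\Gamma$ stabilizes $Y_i$, $Y$ and $Z$. It therefore normalizes $T$, and hence $K$.

In the graph case the scalar $-1$ induces on $Y/Z$ an involution which normalizes $T$ and has exactly one fixed point. No such involution exists in $\PSL(2,11)$, $M_{11}$, $M_{23}$, or ${\rm P\Gamma L}(d,q)$ with $d\geqslant3$. So in the graph case $T$ is ${\rm Alt}_n$ or $\PSL(2,q)$ with $q$ even.

Let $B$ be the stabilizer of $Z$ in $K$. It commutes with the translations by $Z$, so it acts on $Z$ by translations. This gives a homomorphism $\lambda:B\to Z$, and we must show that $\lambda=0$. If $T$ is ${\rm Alt}_n$ with $n\geqslant7$, $\PSL(2,11)$, $M_{11}$ or $M_{23}$, then $K$ is $T$ or $3.{\rm Alt}_7$. So $B$ is ${\rm Alt}_{n-1}$, ${\rm Alt}_5$, $M_{10}$, $M_{22}$ or $3.{\rm Alt}_6$, and has no non-trivial abelian quotient of odd order.

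Otherwise $T=\PSL(d,q)$, which includes ${\rm Alt}_5=\PSL(2,4)$, and $K$ is a quotient of $\SL(d,q)$. Suppose that a prime $r$ divides $|\lambda(B)|$. Then $r$ is odd and divides $q-1$. In the design case $G$ is an $r$-group, so $n$ is a power of $r$. This is impossible, since the $r$-part of $n$ equals that of $d$, and $d<n$. In the graph case $r$ does not divide $n=q+1$, so $v$ is not a prime power. By Lemma~\ref{scalar}, $\Gamma$ contains the scalar $\tau$ which is $-1$ on the Sylow $r$-subgroup of $G$ and $1$ on its complement. As $\tau$ is trivial on $Y/Z$, it centralizes $T$ and hence $K$. But then $\lambda(b)=\lambda(\tau b\tau)=\tau(\lambda(b))$ for all $b\in B$, a contradiction.

This proves Step 1, and shows that $K\cong T$. In the design case Step 1 also holds for orbits on blocks, because the dual design is $\fC(-\bD)$.

{\it Step 2: the non-trivial orbits of $K$ on vertices, or on points and blocks, are not all isomorphic.} Suppose they are, and let $x\ne x'$ be vertices or points in one orbit $O$. For each non-trivial orbit $O'$, the group $K$ has two orbits on $O\times O'$, one of which is a matching. So at most two elements of $O'$ are related differently to $x$ and to $x'$. No element fixed by $K$ distinguishes them. Thus at most $2v/n\leqslant2v/5$ vertices or blocks distinguish $x$ from $x'$. But by (\ref{auto}) there are $(v+3)/2$ vertices $y$ with $f(x-y)\ne f(x'-y)$, and in a Hadamard design $(v+1)/2$ blocks contain exactly one of two given points. This proves Step 2. It also finishes the graph case, where $T$ has only one action.

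{\it Step 3: the design case.} Now $G$ is a $p$-group. Let $P$ be a Sylow $p$-subgroup of $\Gamma$ containing $G$. Since $P\cap K$ is a Sylow $p$-subgroup of $K$, it contains some $h\ne1$. For $g\in G$, Corollary~\ref{sub} gives $h^{-1}h^g\in G$, so $h^{-1}h^g=(h^{-1})^gh^{g^2}$. If $K^g\ne K$, then $K$, $K^g$ and $K^{g^2}$ are distinct because $g$ has odd order, and this equation is impossible in their direct product. Hence $G$ normalizes $K$.

The point orbits of $K$ are therefore the cosets of a subgroup $W$ of order $n$. As $|G|$ is odd, $G$ cannot interchange the two actions of $K$. So all point orbits are isomorphic, all block orbits are isomorphic, and by Step 2 the two types differ. It follows that the stabilizer in $K$ of a block has two orbits on each coset of $W$, of sizes $k$ and $n-k$ with $k<n/2$. Call the orbits of size $k$ hyperplanes. The $n$ hyperplanes in a coset form a symmetric design, and translations permute the hyperplanes.

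The set $S=\bD\cap W$ has size $(n-1)/2$ and is a union of orbits of the stabilizer of $\bD$. Thus $S$ is a hyperplane and $k=(n-1)/2$. Its $n$ translates in $W$ are distinct, so every hyperplane is a translate of $S$, and $S$ is a skew Hadamard difference set in $W$.

Suppose that $f$ is not constant on some coset $c\ne W$. Replacing $c$ by $-c$ if necessary, we have $\bD\cap c=S+g$ for some $g$. Then $(-c)\setminus\bD=-S-g$ is also a hyperplane. So $-S$ is a translate of $S$, contrary to Lemma~\ref{norm}. Hence $f$ is constant on every coset other than $W$, and $W=G$ by Lemma~\ref{wreath}.

Now either $v=11$, or $k=(n-1)/2$ forces $q=2$ and $\fC(\bD)$ is the design of points and hyperplanes of ${\rm PG}(d-1,2)$. In the latter case $\Gamma=\GL(d,2)$, $G$ is a Singer cycle, and $|\cM_0(\bD)|=d$. Lemma~\ref{scalar} gives $d\geqslant\varphi(v)/2\geqslant(2^d-1)/3$, so $v=7$.
\end{proof}

\section{Proofs of Theorems~\ref{main1}--\ref{main4}}\label{proof}

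\begin{proof}[Proof of Theorem~\ref{main1}]
Let $F$ be the Fitting subgroup of $\Gamma$. By Lemma~\ref{coprime}, $F$ has odd order and normalizes $G$. By Proposition~\ref{comp}, $C_\Gamma(F)\leqslant F$. We first show that $G$ is normal in $\Gamma$.

{\it The graph case.} Let $\iota\in\Gamma_0$ be the scalar $-1$. Let $V=F_1/F_2$ be a chief factor of $\Gamma$ inside $F$; it is an irreducible module over some $\bF_p$ with $p$ odd. An element $h\in F_1$ has the form $y\mapsto x+\sigma(y)$, and $h(\iota h\iota)^{-1}\in F_1$ is the translation by $2x$. Therefore
\[F_1=(F_1\cap\Gamma_0)(F_1\cap G).\]
The first factor is centralized by $\iota$ and the second is inverted. So their images $V_+$ and $V_-$ in $V$ are the two eigenspaces of $\iota$. The subspace $V_+$ is $\Gamma_0$-invariant, and $G$ acts trivially on $V_-$ and on $V/V_-$.

Use bars for images in $\GL(V)$. Then $\ov G$ is a $p$-group, so $\ov\Gamma_0$ has $p$-power index in $\ov\Gamma=\ov\Gamma_0\ov G$. Let $Q$ consist of the elements of $\ov\Gamma_0$ which act trivially on $V_+$ and on $V/V_+$. This is a normal $p$-subgroup of $\ov\Gamma_0$ and contains $[\ov\Gamma_0,\ov\iota]$. If $P$ is a Sylow $p$-subgroup of $\ov\Gamma$ containing $Q$, then $\ov\Gamma=\ov\Gamma_0P$, so all conjugates of $Q$ lie in $P$. Hence $Q\leqslant O_p(\ov\Gamma)=1$.

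Thus $\ov\Gamma_0$ commutes with $\ov\iota$, and $V_-$ is invariant under both $\Gamma_0$ and $G$. So $V_-$ is $0$ or $V$, and in either case $G$ centralizes $V$. As $V$ was arbitrary, $G\leqslant F$. So $G$ is subnormal in $\Gamma$, and it is normal by Corollary~\ref{sub}.

{\it The design case.} Here $G$ and $F$ are $p$-groups. Since $C_\Gamma(F)\leqslant F$, a subgroup of $\Gamma$ acting trivially on all factors of a normal series of $F$ is a $p$-group. Put $A=F\cap G$, so that $A\trianglelefteq F$ and $[F,G]\leqslant A$. The elements of $N_\Gamma(A)$ acting trivially on $A$ and on $F/A$ form a normal $p$-subgroup of $N_\Gamma(A)$ which contains $G$. By Corollary~\ref{sub}, $N_\Gamma(A)$ normalizes $G$. By Lemma~\ref{norm},
\begin{equation}\label{odd}
|N_\Gamma(A)|\text{ is odd}.
\end{equation}

Suppose that $G$ is not normal in $\Gamma$. We find an involution in $N_\Gamma(A)$ by an argument of the kind used for $p$-stability \cite[Section 3.8]{Go}. Choose $H\geqslant G$ minimal such that $G$ is not normal in $H$, and let $G'\ne G$ be a conjugate of $G$ in $H$. If one of $G$ and $G'$ normalized the other, they would generate a $p$-group, and Corollary~\ref{sub} would give $G=G'$. So there are $g\in G$ not normalizing $G'$ and $g'\in G'$ not normalizing $G$. By minimality,
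\[H=\langle g,G'\rangle=\langle g',G\rangle.\]

Put $A'=F\cap G'$. The group $H$ normalizes $AA'$, and it centralizes $A\cap A'$ and $F/AA'$. Since $H$ is not a $p$-group, the $H$-module
\[AA'/(A\cap A')=\ov A\oplus\ov{A'}\]
is non-zero. The element $g$ is trivial on $\ov A$, and $g-1$ maps $\ov{A'}$ into $\ov A$. An element in the kernel of this map is fixed by $\langle g,G'\rangle=H$, so it also lies in the $H$-conjugate $\ov A$ of $\ov{A'}$, and is zero. Hence $g-1:\ov{A'}\to\ov A$ is an isomorphism, and likewise so is $g'-1:\ov A\to\ov{A'}$. If we identify $\ov{A'}$ with $\ov A$ by $g-1$, then $g$ and $g'$ act as
\[\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\ \lambda&1\end{pmatrix}\]
for some $\lambda\in\Aut(\ov A)$. These matrices lie in $\SL(2,R)$, where $R=\bZ[\lambda]\subseteq{\rm End}(\ov A)$ is a commutative ring of odd order in which $\lambda$ is a unit.

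Reduce modulo a maximal ideal of $R$. By Dickson's theorem \cite[Theorem 2.8.4]{Go}, the two matrices then generate $\SL(2,\bF_p(\lambda))$ or $\SL(2,5)$. Both have even order, so $\langle g,g'\rangle$ contains an involution $t$. The matrix of $t$ in $\SL(2,R)$ equals its inverse, which is its adjugate. Its off-diagonal entries thus equal their negatives, and vanish. So $t$ normalizes $A$, contrary to (\ref{odd}).

In both cases $G\trianglelefteq\Gamma$, and Lemma~\ref{norm} gives $\Gamma=G\rtimes\cM_0(\bD)$. In particular $\Gamma$ preserves the relation $x-y\in\bD$. Let $G'$ be any abelian regular subgroup of $\Gamma$. Then $\{g\in G'~|~g(0)\in\bD\}$ is a Paley type group scheme in $G'$ with the same configuration. So $G'$ is also normal in $\Gamma$, and $G'=G$ by Corollary~\ref{sub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For $v\in\{3,7,11\}$ the only schemes are $\pm S_{\bF_v}$, so we may exclude these orders. Let $\alpha:\fC(\bD_1)\to\fC(\bD_2)$ be an isomorphism. After a translation we have $\alpha(0)=0$. Theorem~\ref{main1} gives $\alpha G_1\alpha^{-1}=G_2$, so $\alpha$ is a group isomorphism. It maps $\bD_1$ to $\bD_2$; in the design case this follows from Lemma~\ref{norm}. The converse is clear.

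Now take an equivalence from $H(\bD_2)$ to $H(\bD_1)$. It carries the border of $H(\bD_2)$ to a row $r$ and a column $c$. It carries $G_2$ to a group $G'$ of automorphisms of $H(\bD_1)$ which fixes $r$ and $c$ and is transitive on the other rows and on the other columns. If $r$ is not the border row, then $\langle G_1,G'\rangle$ is transitive on rows. So after composing with an automorphism we may assume that $r$ is the border row. If $c$ is then not the border column, $\langle G_1,G'\rangle$ fixes $r$ and is transitive on columns. So we may assume that $c$ is the border column as well. Since both borders consist of ones, all signs in the equivalence are equal, and it is an isomorphism of the designs. Again the converse is clear.
\end{proof}

\begin{rem}
For $p$-groups, and so for all abelian skew Hadamard difference sets, Theorem~\ref{main2} does not need Theorem~\ref{li}. By Sylow's theorem we may assume that $\alpha G_1\alpha^{-1}$ and $G_2$ lie in a common $p$-group, and Corollary~\ref{sub} shows that they are equal. The reduction of isomorphism to conjugacy of regular subgroups is due to Babai~\cite{Ba}.
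\end{rem}

To prove Theorem~\ref{main3}, we compute moments of $f$ modulo $3$. Let $q=3^m$ with $m$ odd. Replacing $u$ by $ub^2$ multiplies $\DY(u)$ by $\pm b^5$, so we may take $u=\pm1$. Let $g(x)=x^5+ux^3-x$. This is an odd permutation polynomial of $\bF_q$ (see \cite{DY}), and $\bD=g(S_{\bF_q})=\DY(-u)$. We regard $f$ as a function into $\bF_3$, so that $f(g(x))=x^{(q-1)/2}$.

Put $y_i=y^{3^i}$, with indices modulo $m$. For a word $e=e_0e_1\cdots e_{m-1}$ of non-negative integers, call $\sum_ie_i$ its degree, and define
\[w(e)=-\sum_{y\in\bF_q}f(y)\prod_iy_i^{e_i}.\]
This value is unchanged by cyclic shifts of $e$. We write $1^k$ for a string of $k\geqslant0$ ones.

\begin{lem}\label{words}
Let $e$ have degree $m$. Then $w(1^m)=u$. If $e\ne1^m$, then $w(e)=0$ unless $e$, read cyclically, is a concatenation of the pieces
\[1,\qquad20,\qquad2201^k0.\]
In that case $w(e)$ is the product of the weights of the pieces, which are $-1$, $u$ and $u^k$ respectively.
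\end{lem}
\begin{proof}
We use an elementary form of the trace formula for the Cartier operator. Suppose first that $e$ is any word with all $e_i\leqslant2$, and put $N=\sum_ie_i3^i$. Then $w(e)=-\sum_xx^{(q-1)/2}g(x)^N$ is the sum of the coefficients of $x^{(q-1)c+(q-1)/2}$ in $g^N$ for $0\leqslant c\leqslant4$.

Let $\Lambda$ be the linear map on $\bF_3[x]$ which sends $x^{3c+1}$ to $x^c$ and all other monomials to $0$. For $j=0,1,2$, the map $C_j(h)=\Lambda(g^jh)$ preserves the polynomials of degree at most $4$. Since $\Lambda(g^3h)=g\Lambda(h)$, we have $C_{e_{m-1}}\cdots C_{e_0}(h)=\Lambda^m(g^Nh)$. The diagonal entries of this operator in the monomial basis are the coefficients above, so its trace is $w(e)$. Using $g^2=x^{10}-ux^8-x^6+ux^4+x^2$, we find the following table, in which we also assign a height to each basis vector.
\[\begin{array}{c|ccccc}
&h_1=1&h_2=x^3+ux&h_3=x&h_4=x^4&h_5=x^2\\ \hline
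\text{height}&0&1&1&2&2\\
C_0&0&uh_1&h_1&h_3&0\\
C_1&-h_1&0&uh_3&uh_5&h_5\\
C_2&h_2&h_4&-h_5&uh_3-h_2&-uh_2-h_3
\end{array}\]
The trace is a sum over closed paths. Each step $C_j$ changes the height by exactly $j-1$, except that $C_2$ lowers the heights of $h_4$ and $h_5$. So $w(e)=0$ if $e$ has degree less than $m$. Because $y_i^3=y_{i+1}$, the same holds if $e$ has degree $m$ and some $e_i\geqslant3$.

In degree $m$ no closed path uses the exceptional steps. The constant paths at $h_1$, $h_3$ and $h_5$ give $w(1^m)=-1+u+1=u$. Every other closed path avoids $h_5$ and passes through $h_1$. It splits into the loops $h_1h_1$, $h_1h_2h_1$ and $h_1h_2h_4h_3\cdots h_3h_1$, which give the three pieces and their weights. A cyclic word has at most one such splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Call $\ell=\sum_ic_iy_i$, with $c_i\in\bF_q$, a null form if
\[\sum_{y\in\bF_q}f(y)\ell(y)^2P(y)=0\]
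for every homogeneous polynomial $P$ of degree $m-2$ in $y_0,\dots,y_{m-1}$. For the Paley group scheme, $1^m$ is the only word of degree $m$ with non-zero moment, so every $y_i$ is null. The span of the $y_i$ is the space of all additive maps of $\bF_q$. Hence every scheme equivalent to Paley's has $m$ linearly independent null forms. By Theorem~\ref{main2}, it suffices to show that all null forms of $\bD$ are proportional.

Let $\ell$ be null, and let $\delta_i$ be the word with a single $1$ in position $i$. Every word $b$ of degree $m-2$ gives an equation
\begin{equation}\label{null}
\sum_{i,j}c_ic_j\,w(b+\delta_i+\delta_j)=0.
\end{equation}
For $3\leqslant s<t\leqslant m-1$, let $b$ begin with $210$, have zeros in positions $s$ and $t$, and have ones elsewhere. By Lemma~\ref{words}, in a non-zero term of (\ref{null}) one index is $1$, and the other is $s$, $t$, or $t-1$ if $t-1>s$. The corresponding moments are $u^{t-3}(-1)^{m-1-t}$, $u^{s-3}(-1)^{m-1-s}$ and $u^{s-2}(-1)^{m-1-s}$. So if $c_1\ne0$, then
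\begin{equation}\label{rec}
c_{s+1}=uc_s,\qquad\text{and}\qquad(-u)^{t-s}c_s+uc_{t-1}+c_t=0\ \text{ if }t>s+1.
\end{equation}
All cyclic shifts of this implication hold as well.

Let $m\geqslant7$ and $c_1\ne0$. Taking $(s,t)=(3,6)$ in (\ref{rec}) gives $uc_3=0$, so $c_3=\cdots=c_{m-1}=0$. By cyclic symmetry, any two indices in the support of $\ell$ are adjacent.

Let $m=5$. Then (\ref{rec}) says that $c_i\ne0$ implies $c_{i+3}=uc_{i+2}$. If the support contains two non-adjacent indices, it follows that all $c_i$ are non-zero and $c_{i+1}=uc_i$ for all $i$. This determines $\ell$ up to a scalar.

It remains to consider $\ell=c_0y_0+c_1y_1$, up to a shift. The words $b=00\,1^{m-4}\,20$ and $b=00\,20\,1^{m-4}$ turn (\ref{null}) into
\[-c_0^2-2uc_0c_1=0\quad\text{and}\quad-c_0^2-2uc_0c_1+uc_1^2=0.\]
Hence $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
The map $x\mapsto\omega^cx^{p^i}$ sends $\bD(X)$ to $\bD(X')$, where $X'$ is $p^iX+c$ if $c$ is even and its complement if $c$ is odd. As $n$ is odd, the residues of $c$ modulo $2$ and modulo $n$ are independent. So the condition is sufficient.

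Conversely, suppose that the configurations are isomorphic. Theorem~\ref{main2} gives $\sigma\in\GL(m,p)$ with $\sigma(\bD(X))=\bD(X')$. Let $r$ be the given primitive prime divisor, and $R$ the subgroup of order $r$ in $\bF_{p^m}^*$. Both $R$ and $\sigma R\sigma^{-1}$ lie in $\cM_0(\bD(X'))$. They are conjugate there, because the Sylow $r$-subgroups of $\GL(m,p)$ are cyclic. So we may assume that $\sigma$ normalizes $R$. Since $R$ spans $\bF_{p^m}$ over $\bF_p$, the map $\sigma$ then has the form $x\mapsto\omega^cx^{p^i}$.

For the Feng-Xiang sets, $n$ is a power of a prime $p_1\equiv7\pmod8$, the order of $p$ modulo $n$ is $\varphi(n)/2$, and $m$ is an odd multiple of this order. If $m>(p_1-1)/2$, then $p_1$ is not a primitive divisor, and Zsigmondy's theorem provides $r$. Otherwise $n=p_1=2m+1$, and it suffices that the part of $p^m-1$ composed of primitive primes exceeds $2m+1$. This part is the cyclotomic value $\Phi_m(p)$, possibly divided by a prime factor of $m$. For odd $m\geqslant7$ we have $\Phi_m(p)>3^{\varphi(m)}/2>m(2m+1)$. For $m=3$, the only remaining value, the part is a multiple of $7$, and it is not $7$ because $p^2+p+1\notin\{7,21\}$.
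\end{proof}

\section{Conclusions}\label{con}
Theorem~\ref{main2} explains why the schemes and their configurations are equally numerous in the tables of~\cite{CF}. It also turns every count of inequivalent abelian Paley type group schemes, such as those in~\cite{Mo,DPW}, into a count of non-isomorphic graphs or designs, and in the design case of inequivalent Hadamard matrices. By Theorem~\ref{main1} and Lemma~\ref{norm}, the design of an abelian skew Hadamard difference set on more than $11$ points has an automorphism group of odd order.

Theorem~\ref{main4} can be tested in $\bF_{11^3}$ with $n=7$ and $r=19$. Up to complementation, the maps $X\mapsto11^iX+c$ have six orbits on the subsets of $\bZ_7$: one for each of the sizes $0$, $1$ and $2$, and three for size $3$. The empty set gives the Paley design. Of the other five orbits, three have a stabilizer of order $3$ and two have a trivial stabilizer. This agrees with the five classes and the automorphism group orders reported in \cite[Section 1]{CF}.

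Two related problems are not settled here. Theorem~\ref{main3} proves only the part of \cite[Conjecture 1]{DPW} which compares the Ding-Yuan sets with Paley's. We also do not decide whether an abelian group with a skew Hadamard difference set must be elementary abelian \cite[Problem 14]{EKLO}. Theorem~\ref{main2} does show that a counterexample would give a Hadamard matrix inequivalent to every $H(\bD)$ from an elementary abelian group.

\end{document}
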